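\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\medskip\par\noindent{\bf #1.}\ }{\hfill$\Box$\medskip\par}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\Large\bf Sharp coupling thresholds for a two-component Bose--Einstein condensate with steep potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study the system
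\[
\Delta u_i-(\la a_i(x)+h_i(x))u_i+\mu_iu_i^3+\beta u_j^2u_i=0\quad\text{in }\bbr^3,\qquad \{i,j\}=\{1,2\},
\]
where the steep wells $\la a_1$ and $\la a_2$ have disjoint bottoms. For $\beta<0$, Wu, Wu and Zou found a ground state, and multi-bump solutions when $\la$ exceeds a bound that diverges as $\beta\to-\infty$. Under their hypotheses we construct positive multi-bump solutions for all $\beta\in(-\infty,\kappa\la]$, with a bound on $\la$ independent of $\beta$. The linear growth is optimal, and we find the optimal $\kappa$ for every isolated limit profile. All these solutions undergo phase separation as $\beta\to-\infty$. Under one more condition, which holds for confining potentials, we prove that for large $\la$ a positive ground state exists for every $\beta\in\bbr$. We also determine the coupling, of order $\sqrt\la$ for confining potentials, at which the ground state changes from two separated bumps to one common spike.

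\vspace{4mm}\noindent{\bf Keywords:} Bose--Einstein condensate; Steep potential well; Multi-bump solution; Ground state solution; Phase separation.

\vspace{4mm}\noindent{\bf AMS} Subject Classification 2020: 35B25; 35B40; 35J47; 35J50.

\section{Introduction}

This paper concerns the system
\[
\left\{\begin{aligned}
&\Delta u_1-(\la a_1(x)+h_1(x))u_1+\mu_1u_1^3+\beta u_2^2u_1=0\quad\text{in }\bbr^3,\\
&\Delta u_2-(\la a_2(x)+h_2(x))u_2+\mu_2u_2^3+\beta u_1^2u_2=0\quad\text{in }\bbr^3,\\
&u_1,u_2\in H^1(\bbr^3),
\end{aligned}\right.\tag{$\cP_{\la,\beta}$}
\]
with $\la,\mu_1,\mu_2>0$ and $\beta\in\bbr$. Throughout, $\{i,j\}=\{1,2\}$ and the following conditions are in force.
\begin{enumerate}
\item[$(D_1)$] $a_i\in C(\bbr^3)$ and $a_i\ge0$.
\item[$(D_2)$] For some $a_i^\infty>0$, the set $\cD_i=\{a_i<a_i^\infty\}$ has finite measure.
\item[$(D_3)$] $a_i^{-1}(0)=\overline\Omega_i$ with $\Omega_i=\bigcup_{k\in I_i}\omega_k$. Here $I_1,I_2$ are disjoint nonempty finite sets, and the \emph{wells} $\omega_k$, $k\in I_1\cup I_2$, are bounded smooth domains with pairwise disjoint closures.
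\item[$(D_4)$] $h_i\in C(\bbr^3)$ and $h_i^-\le A(1+a_i)$ for some $A>0$.
\item[$(D_5)$] The first Dirichlet eigenvalue of $-\Delta+h_i$ on $\Omega_i$ is positive.
\end{enumerate}

\begin{remark}
Up to notation, these are the hypotheses of Wu, Wu and Zou \cite{WWZ}. The weights $h_i$ may be unbounded and change sign, and no symmetry is assumed.
\end{remark}

System $(\cP_{\la,\beta})$ describes standing waves of a mixture of two condensates held in different traps \cite{EGBB}. The species repel each other for $\beta<0$ and attract each other for $\beta>0$. Steep wells go back to Bartsch and Wang \cite{BW}, and Ding and Tanaka \cite{DT} constructed solutions of the scalar equation with bumps in prescribed wells.

The closest earlier work is \cite{WWZ}, which treats $\beta<0$. It provides a ground state for large $\la$, its concentration in the wells as $\la\to\infty$, and its phase separation as $\beta\to-\infty$. It also provides multi-bump solutions for $\la\ge\Lambda_*(\beta)$. Since $\Lambda_*(\beta)\to\infty$ as $\beta\to-\infty$, that construction gives no phase separation for them \cite[Remark 1.5]{WWZ}.

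Later work turned to critical exponents. For the system in $\bbr^4$, Wu and Zou \cite{WZ} obtained ground states for $\beta\le0$ and for $\beta$ above a bound depending on $\la$. Lv and Tang \cite{LT} treated a critical system in $\bbr^3$ whose wells have a common bottom, with repulsive or weakly attractive coupling. On dumbbell-shaped domains, Noris and Verzini \cite{NV} found multi-bump solutions of the cubic system, again for repulsive or weakly attractive coupling. Spikes of attractive systems are known in the semiclassical regime; see \cite{CZ,IK,MPS}.

We ask how large $\beta$ may be, in either direction, before the picture of \cite{WWZ} breaks down. It turns out that there is no limit on the repulsive side. On the attractive side there are two different thresholds, one for multi-bump solutions and one for ground states. We know of no earlier result that identifies either.

We need some definitions. Let $E_i=\{\psi\in H^1(\bbr^3)\mid\int(a_i+h_i^+)\psi^2<\infty\}$ and $E=E_1\times E_2$. Put
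\[
\|\psi\|_{i,\la}^2=\int|\nabla\psi|^2+(\la a_i+h_i)\psi^2,\qquad \|u\|_\la^2=\|u_1\|_{1,\la}^2+\|u_2\|_{2,\la}^2 .
\]
For large $\la$ these are Hilbert norms that dominate the $H^1$ norm uniformly in $\la$ (Lemma~\ref{l21}). We write $\dist_\la$ for the corresponding distance. A \emph{solution} is a critical point in $E$ of
\[
J_{\la,\beta}(u)=\frac12\|u\|_\la^2-\frac14\int(\mu_1u_1^4+\mu_2u_2^4)-\frac\beta2\int u_1^2u_2^2 .
\]
It is \emph{non-trivial} if both components are nonzero, and \emph{positive} if both are positive. Let $m_{\la,\beta}$ be the infimum of $J_{\la,\beta}$ over all non-trivial solutions, sign-changing ones included. A non-trivial solution at this level is a \emph{ground state}.

For $k\in I_i$, let $m_k>0$ be the least energy of a nonzero solution of
\[
-\Delta w+h_iw=\mu_iw^3,\qquad w\in H_0^1(\omega_k).
\]
Let $\cM_k$ be the set of positive solutions with this energy, extended by zero. A \emph{selection} is a set $L\subset I_1\cup I_2$ such that $L_i=L\cap I_i\ne\emptyset$ for $i=1,2$. We put
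\[
\Omega_i^L=\bigcup_{k\in L_i}\omega_k,\qquad m_L=\sum_{k\in L}m_k,\qquad
\cM_L=\Big(\sum_{k\in L_1}\cM_k\Big)\times\Big(\sum_{k\in L_2}\cM_k\Big).
\]
By elliptic regularity, $\cM_L$ is compact both in $H^1$ and in the uniform norm. The formula
\[
\kappa(w)=\min\Big\{\inf_{\Omega_1^L}\frac{a_2}{w_1^2},\ \inf_{\Omega_2^L}\frac{a_1}{w_2^2}\Big\}
\]
defines a positive continuous function of $w=(w_1,w_2)\in\cM_L$. Our first result is the following.

\begin{theorem}\label{t1}
Assume $(D_1)$--$(D_5)$ and let $L$ be a selection.
\begin{enumerate}
\item[$(1)$] Let $K\ne\emptyset$ be open and closed in $\cM_L$, for example $K=\cM_L$, and let $0<\kappa<\min_{w\in K}\kappa(w)$. There is $\Lambda_1$ such that $(\cP_{\la,\beta})$ has a positive solution $u=u^K_{\la,\beta}$ for all
\[
\la\ge\Lambda_1\quad\text{and}\quad-\infty<\beta\le\kappa\la .
\]
As $\la\to\infty$, uniformly in $\beta\le\kappa\la$,
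\[
\dist_\la(u,K)\to0,\qquad J_{\la,\beta}(u)\to m_L,\qquad\beta\int u_1^2u_2^2\to0 .
\]
\item[$(2)$] Let $\la_n\to\infty$, and let $u_n$ be positive solutions of $(\cP_{\la_n,\beta_n})$ that converge in $L^2_{loc}$ to some $w\in\cM_L$. Then $\limsup\beta_n/\la_n\le\kappa(w)$.
\end{enumerate}
\end{theorem}

The sets $\cM_L$ are compact and pairwise disjoint, so we obtain:

\begin{corollary}
There are $\kappa,\Lambda>0$ such that $(\cP_{\la,\beta})$ has at least $(2^{|I_1|}-1)(2^{|I_2|}-1)$ positive solutions whenever $\la\ge\Lambda$ and $\beta\le\kappa\la$.
\end{corollary}

\begin{remark}
The order $\la$ in Theorem~\ref{t1} is always optimal. If $w$ is isolated in $\cM_L$, we may take $K=\{w\}$, and $\kappa(w)$ is the exact threshold for $\beta/\la$. No nondegeneracy is needed. For general $K$ we only locate the threshold between the minimum and the maximum of $\kappa(w)$ over $K$.
\end{remark}

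We turn to ground states. Put $m_*=\min_Lm_L$, call $L$ \emph{minimal} if $m_L=m_*$, and let $\cM_*$ be the union of the sets $\cM_L$ with $L$ minimal. A minimal selection contains one well for each component. Define
\[
S_\la=\inf_{u\in E,\ u_1u_2\ne0}\frac{\|u_1\|_{1,\la}^2\|u_2\|_{2,\la}^2}{\int u_1^2u_2^2},\qquad\beta_\la=\frac{S_\la}{2m_*}.
\]
The analogue of $S_\la$ for constant potentials $p_1,p_2\ge0$ is
\[
\cS(p_1,p_2)=\inf_{\psi_1,\psi_2\in H^1,\ \psi_1\psi_2\ne0}
\frac{\big(\int|\nabla\psi_1|^2+p_1\psi_1^2\big)\big(\int|\nabla\psi_2|^2+p_2\psi_2^2\big)}{\int\psi_1^2\psi_2^2}.
\]
This function is nondecreasing in each variable, and $\cS(tp_1,tp_2)=\sqrt t\,\cS(p_1,p_2)$ by scaling. It is positive when $p_1+p_2>0$, by the H\"older and Sobolev inequalities. Set $\sigma(x)=\cS(a_1(x),a_2(x))$ and $\sigma_0=\inf_{\bbr^3}\sigma$. For strong attraction we use the condition
\begin{enumerate}
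\item[$(D_6)$] $\sigma_0<\cS(a_1^\infty,a_2^\infty)$.
\end{enumerate}
It holds whenever $\cD_1\cap\cD_2\ne\emptyset$. In particular, if $a_1,a_2\to\infty$ at infinity, we can choose $a_1^\infty,a_2^\infty$ so that $(D_6)$ holds and $\cD_1,\cD_2$ are bounded.

\begin{theorem}\label{t2}
Assume $(D_1)$--$(D_5)$. Then $\beta_\la\to\infty$ as $\la\to\infty$, and the following hold.
\begin{enumerate}
\item[$(1)$] Let $0<\theta<1$. There is $\Lambda_2$ such that, for $\la\ge\Lambda_2$ and $\beta\le\theta\beta_\la$, one of the positive solutions $u^{\cM_L}_{\la,\beta}$ with $L$ minimal is a ground state. As $\la\to\infty$, we have $m_{\la,\beta}\to m_*$ and $\dist_\la(u,\cM_*)\to0$, uniformly over $\beta\le\theta\beta_\la$ and all positive ground states $u$.
\item[$(2)$] Assume also $(D_6)$. There is $\Lambda_3$ such that a positive ground state exists for all $\la\ge\Lambda_3$ and all $\beta\in\bbr$. As $\la\to\infty$,
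\[
m_{\la,\beta}=\frac{m_*+o(1)}{\max\{1,\beta/\beta_\la\}}\qquad\text{uniformly in }\beta\in\bbr .
\]
If $\theta>1$, $\la_n\to\infty$, $\beta_n\ge\theta\beta_{\la_n}$, and $u_n$ are ground states of $(\cP_{\la_n,\beta_n})$, then $u_n\to0$ in $L^p$ for $2\le p<6$.
\item[$(3)$] Assume $(D_6)$ and that $\cD_1,\cD_2$ are bounded. Then
\[
\lim_{\la\to\infty}\frac{\beta_\la}{\sqrt\la}=\frac{\sigma_0}{2m_*}>0 .
\]
For $u_n$ as in $(2)$ there is $x_0\in\bbr^3$ with $\sigma(x_0)=\sigma_0$ such that, along a subsequence,
\[
\frac{|\nabla u_{n,i}|^2+\la_na_iu_{n,i}^2}{\|u_{n,i}\|_{i,\la_n}^2}\,dx\rightharpoonup\delta_{x_0}\qquad\text{as measures, for }i=1,2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[$(i)$] Part $(1)$ extends \cite[Theorem 1.1]{WWZ} from $\beta<0$ to $\beta\le\theta\beta_\la$. By part $(2)$, its conclusion fails for $\theta>1$ when $(D_6)$ holds. For $\theta>1$ and $\theta\beta_\la\le\beta\le\kappa\la$, the separated bumps then survive only as excited states.
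\item[$(ii)$] It is asked in \cite[Remark 1.4]{WWZ} whether the ground state coincides with a multi-bump solution. Part $(1)$ shows that it does for the multi-bump solutions constructed here.
\end{enumerate}
\end{remark}

Because $\Lambda_1$ does not depend on $\beta$, we can let $\beta\to-\infty$ at a fixed depth. This gives phase separation for every selection of wells.

\begin{theorem}\label{t3}
In the setting of Theorem~\ref{t1}$(1)$ there is $\Lambda_4\ge\Lambda_1$ with the following property. Let $\la\ge\Lambda_4$, $\beta_n\to-\infty$ and $u_n=u^K_{\la,\beta_n}$. Then, along a subsequence:
\begin{enumerate}
\item[$(1)$] $u_n\to U$ in $E$ and in $C^{0,\alpha}_{loc}$ for all $\alpha\in(0,1)$, and $\beta_n\int u_{n,1}^2u_{n,2}^2\to0$.
\item[$(2)$] Each $U_i$ is nonnegative, nonzero and locally Lipschitz, and
\[
-\Delta U_i+(\la a_i+h_i)U_i=\mu_iU_i^3\quad\text{in }\{U_i>0\}.
\]
\item[$(3)$] $\{U_i>0\}=\bbr^3\setminus\overline{\{U_j>0\}}$, and this set has at most $|L_i|$ connected components. The set $\{U_1=U_2=0\}$ has Hausdorff dimension at most $2$.
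\end{enumerate}
Moreover, $\dist_\la(U,K)\to0$ as $\la\to\infty$, uniformly over all such limits $U$.
\end{theorem}

We comment on the methods. Truncation of the nonlinearity is the idea of del Pino and Felmer \cite{DF}, and in \cite{WWZ} the coupling is truncated at a constant height depending on $\beta$. We do not truncate when $\beta\le0$. When $\beta>0$, we cap $u_i^2$ near its wells by a multiple of the \emph{other} potential $a_j(x)$, and this produces the constant $\kappa(w)$. In place of a deformation argument we minimize under localized Nehari constraints, as Noris and Verzini do in \cite{NV}. We also use exponential weights in the manner of Agmon \cite{Ag}, the Brezis--Lieb splitting \cite{BL}, and concentration of measures in the manner of Lions \cite{Li}. The local regularity in Theorem~\ref{t3} is quoted from \cite{STTZ}, which builds on \cite{NTTV}.

Integrals without a domain are over $\bbr^3$, $|\cdot|_p$ is the $L^p$ norm, and $t^\pm=\max\{\pm t,0\}$. For a pair $u$ we write $|u|=(|u_1|,|u_2|)$. Positive constants $C,c$ do not depend on $\la$, $\beta$ or $n$. Uniform statements are proved along arbitrary sequences $(\la_n,\beta_n)$, and we pass to subsequences without relabelling.

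\section{The variational setting}

This section contains the compactness and the pointwise estimates used later. Let
\[
N_{i,\la}(\psi)=\int|\nabla\psi|^2+(1+\la a_i+h_i^+)\psi^2,\qquad H=H_0^1(\Omega_1)\times H_0^1(\Omega_2)\subset E .
\]
On $H$ the forms $\|\cdot\|_{i,\la}$ and $\|\cdot\|_\la$ do not depend on $\la$, and we denote all of them by $\|\cdot\|_0$. The first lemma is standard for steep wells (compare \cite{DT,WWZ}).

\begin{lemma}\label{l21}
\begin{enumerate}
\item[$(1)$] There are $\Lambda_0\ge\max\{1,A\}$ and $C_0$ such that $C_0^{-1}N_{i,\la}(\psi)\le\|\psi\|_{i,\la}^2\le N_{i,\la}(\psi)$ for $\la\ge\Lambda_0$ and $\psi\in E_i$.
\item[$(2)$] Let $\la_n\to\infty$ and let $\|u_n\|_{\la_n}$ be bounded. Along a subsequence, $u_n=z+\vp_n$ with $z\in H$, $\vp_n\rightharpoonup0$ in $H^1$, $\vp_n\to0$ in $L^p$ for $2\le p<6$, $\int h_i^-\vp_{n,i}^2\to0$, and
\[
\|u_{n,i}\|_{i,\la_n}^2=\|z_i\|_0^2+\|\vp_{n,i}\|_{i,\la_n}^2+o(1).
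\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\la_n\to\infty$, $N_{i,\la_n}(\psi_n)\le C$ and $\psi_n\rightharpoonup\psi$ in $H^1$. Then $\int a_i\psi_n^2\to0$. Hence $\psi=0$ outside $\overline\Omega_i$, so $\psi\in H_0^1(\Omega_i)$, and $\psi_n\to0$ in $L^2(\bbr^3\setminus\cD_i)$. Also $\int_{\cD_i\setminus B_R}\psi_n^2\le C|\cD_i\setminus B_R|^{2/3}$, which is small for large $R$. Rellich's theorem and interpolation give $\psi_n\to\psi$ in $L^p$ for $2\le p<6$. By $(D_4)$, $\int h_i^-(\psi_n-\psi)^2\to0$.

If $(1)$ fails, we can take such a sequence with $N_{i,\la_n}(\psi_n)=1$ and $\limsup\|\psi_n\|_{i,\la_n}^2\le0$. Since $\|\psi_n\|_{i,\la_n}^2=1-\int(1+h_i^-)\psi_n^2$, we have $\psi\ne0$. Lower semicontinuity gives $\int|\nabla\psi|^2+h_i\psi^2\le0$, contrary to $(D_5)$.

By $(1)$, the first paragraph applies to the sequences in $(2)$. The last identity holds because $a_iz_i=0$ and $\int\nabla z_i\cdot\nabla\vp_{n,i}+h_iz_i\vp_{n,i}\to0$.
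\end{proof}

From now on $\la\ge\Lambda_0$. In the situation of $(2)$ we call $z$ the \emph{limit} and $\vp_n$ the \emph{remainder} of $u_n$. For $k\in I_i$ we write $z^k=z_i1_{\omega_k}$. By $(1)$, multiplication by a fixed bounded Lipschitz function is bounded for $\|\cdot\|_{i,\la}$, uniformly in $\la$.

The Nehari characterization of $m_k$ reads
\begin{equation}\label{sob}
\mu_i|\psi|_4^4\le\frac{\|\psi\|_0^4}{4m_k}\qquad\text{for }\psi\in H_0^1(\omega_k),\ k\in I_i .
\end{equation}

\begin{lemma}\label{l22}
\begin{enumerate}
\item[$(1)$] If $k\in I_i$, $0\ne\psi\in H_0^1(\omega_k)$ and $\|\psi\|_0^2\le\mu_i|\psi|_4^4$, then $\|\psi\|_0^2\ge4m_k$. Equality implies $\psi\in\pm\cM_k$.
\item[$(2)$] If $z\in H$ and $0<\|z_i\|_0^2\le\mu_i|z_i|_4^4$ for $i=1,2$, then $\|z\|_0^2\ge4m_*$. Equality implies $(\pm z_1,\pm z_2)\in\cM_*$ for some choice of signs.
\end{enumerate}
\end{lemma}

\begin{proof}
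The inequality in $(1)$ follows from \eqref{sob}. In the case of equality, $\psi$ minimizes the energy on the Nehari manifold of $\omega_k$, so it is a least energy solution and has one sign. In $(2)$, for each $i$ some $z^k$ with $k\in I_i$ satisfies the hypothesis of $(1)$, and the claims follow.
\end{proof}

Next, let $\psi\in E_i$ be a weak solution of
\begin{equation}\label{eqP}
-\Delta\psi+(\la a_i+h_i)\psi=\mu_i\psi^3+P\psi,\qquad P\in L^3(\bbr^3).
\end{equation}
Then $\psi\in W^{2,2}_{loc}$, so $\psi$ is continuous. Testing with $\eta^2\psi$, where $\eta$ is bounded and Lipschitz, gives
\begin{equation}\label{ims}
\|\eta\psi\|_{i,\la}^2=\int|\nabla\eta|^2\psi^2+\int(\mu_i\psi^2+P)\eta^2\psi^2 .
\end{equation}
Since $\la a_i+h_i\ge-A$, Kato's inequality gives $-\Delta|\psi|\le f:=A|\psi|+\mu_i|\psi|^3+P^+|\psi|$. So $|\psi|$ minus the Newtonian potential of $f1_{B_s(x)}$ is subharmonic in $B_s(x)$. That potential is nonnegative, and we bound its value at $x$ by the Cauchy--Schwarz inequality. The result is
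\begin{equation}\label{mean}
|\psi(x)|\le\frac1{|B_s|}\int_{B_s(x)}|\psi|+s^{1/2}\|f\|_{L^2(B_s(x))}\qquad(x\in\bbr^3,\ s>0).
\end{equation}

Fix $r>0$ such that distinct wells are more than $4r$ apart. Given a selection $L$, put $d_i(x)=\dist(x,\Omega_i^L)$ and $\Omega_i'=\{d_i<r\}$.

\begin{lemma}\label{l23}
Let $\la_n\to\infty$ and $\|u_n-w\|_{\la_n}\to0$ with $w\in\cM_L$. Suppose that, for $i=1,2$, $u_{n,i}$ solves \eqref{eqP} with $\la=\la_n$ and $P=P_{n,i}\le C\la_nu_{n,j}^2$. Suppose also that, for some $c_0>0$,
\begin{equation}\label{gap}
\int P_{n,i}^+\psi^2\le(1-c_0)\|\psi\|_{i,\la_n}^2\qquad\text{for all }\psi\in E_i .
\end{equation}
Then
\begin{equation}\label{ceil}
\sup_{\bbr^3\setminus\Omega_i'}|u_{n,i}|\le e^{-c\sqrt{\la_n}}\ \text{ for large }n,\qquad\limsup_{n\to\infty}\,\sup_{\bbr^3}\,(|u_{n,i}|-w_i)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$. On the compact set $Z=\{r/4\le d_i\le r/2\}$ we have $a_i\ge c$, so $\la\int_Z\psi^2\le C\|\psi\|_{i,\la}^2$ for $\psi\in E_i$. For $\alpha>0$ let
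\[
\eta=\exp\big(\alpha\sqrt\la\,\min\{(d_i-r/4)^+,r/4\}\big)-1 .
\]
Then $|\nabla\eta|^2\le2\alpha^2\la(\eta^2+1)1_Z$. Since $\eta w_i=0$,
\[
\int\eta^2u_i^4\le|u_i-w_i|_4^2\,|\eta u_i|_4^2\le o(1)\|\eta u_i\|_{i,\la}^2 .
\]
Thus \eqref{ims} and \eqref{gap} yield $(c_0-o(1)-C\alpha^2)\|\eta u_i\|_{i,\la}^2\le C\alpha^2$. Fix $\alpha$ small. Then the $L^2$ and $L^6$ norms of $u_i$ on $\{d_i\ge r/2\}$ are at most $Ce^{-\alpha r\sqrt\la/4}$.

Every point satisfies $d_1\ge r/2$ or $d_2\ge r/2$. So H\"older's inequality gives
\[
|P_i^+u_i|_2\le C\la|u_j^2u_i|_2\le C\la e^{-\alpha r\sqrt\la/4}.
\]
The first claim now follows from \eqref{mean} with $s=r/2$. Moreover, $f$ is bounded in $L^2(\bbr^3)$ and $|u_i|\to w_i$ in $L^2$. Hence \eqref{mean} bounds the $\limsup$ in \eqref{ceil} by
\[
\sup_{|x-y|\le s}|w_i(x)-w_i(y)|+Cs^{1/2}
\]
for every $s>0$. Let $s\to0$.
\end{proof}

\section{Multi-bump solutions}

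In this section $L$, $K$ and $\kappa$ are as in Theorem~\ref{t1}$(1)$.

\subsection{The penalized functional}

Choose $\kappa'$ with $\kappa<\kappa'<\min_{w\in K}\kappa(w)$, and then $\tau,\delta>0$ with $(1+\tau)\kappa/\kappa'=1-\delta$. Let $g:[0,\infty)\to[0,1+\tau]$ be smooth and concave, with $g(s)=s$ on $[0,1]$ and $g$ constant for large $s$. Put
\[
T_i(x)=\begin{cases}a_j(x)/\kappa',&x\in\Omega_i',\\ \la^{-2},&x\notin\Omega_i',\end{cases}
\qquad
G_i(x,t)=\begin{cases}T_i(x)\,g\big(t^2/T_i(x)\big),&\beta>0,\\ t^2,&\beta\le0.\end{cases}
\]
Note that $a_j\ge c$ on $\Omega_i'$. We have $0\le sg'(s)\le g(s)\le s$, and $g''$ has compact support in $[1,\infty)$. Therefore
\begin{equation}\label{G}
0\le G_i\le t^2,\quad0\le t\partial_tG_i\le2G_i,\quad|\partial_t^2G_i|\le C,\quad|(t\partial_t)^2G_i|\le CG_i .
\end{equation}
We abbreviate $G_i(x,u_i(x))$ to $G_i$ and define
\[
J^*_{\la,\beta}(u)=\frac12\|u\|_\la^2-\frac14\int(\mu_1u_1^4+\mu_2u_2^4)-\frac\beta2\int G_1G_2 .
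\]
By \eqref{G}, this functional is $C^2$ on $E$. The components of a critical point solve \eqref{eqP} with $P=P_i(u)$, where
\[
P_i(u)=\beta g'(u_i^2/T_i)\,G_j\quad\text{if }\beta>0,\qquad P_i(u)=\beta u_j^2\quad\text{if }\beta\le0 .
\]
In both cases $|P_i(u)|\le|\beta|u_j^2$ and $P_i(u)\le\beta^+u_j^2$.

\begin{lemma}\label{l31}
There is $c_0>0$ such that the following hold for large $\la$, all $\beta\le\kappa\la$ and all $u\in E$.
\begin{enumerate}
\item[$(1)$] $\int P_i(u)^+\psi^2\le(1-c_0)\|\psi\|_{i,\la}^2$ for all $\psi\in E_i$.
\item[$(2)$] If $\beta>0$, then $0\le P_i(u)u_i^2\le\beta G_1G_2\le C\la^{-1}(u_1^2+u_2^2)$.
\end{enumerate}
Moreover, if $\la_n\to\infty$ and $u_n\in E$ satisfies \eqref{ceil} with $w\in K$, then for large $n$ the functionals $J^*_{\la_n,\beta_n}$ and $J_{\la_n,\beta_n}$ have the same value and the same derivative at $u_n$.
\end{lemma}

\begin{proof}
We may assume $\beta>0$. Then
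\[
P_i(u)\le\kappa\la(1+\tau)T_j\le(1-\delta)\la a_i+C\la^{-1}.
\]
For large $\la$, Lemma~\ref{l21}$(1)$ gives
\[
\|\psi\|_{i,\la}^2-\int P_i(u)\psi^2\ge\|\psi\|_{i,\delta\la}^2-\frac C\la|\psi|_2^2\ge\frac{N_{i,\delta\la}(\psi)}{2C_0}\ge\frac\delta{2C_0}\|\psi\|_{i,\la}^2 .
\]
This is $(1)$. Since $\Omega_1'\cap\Omega_2'=\emptyset$, at each point one of $G_1,G_2$ is at most $(1+\tau)\la^{-2}$. With \eqref{G} this gives $(2)$.

Finally, on $\Omega_i'$ we have $T_i-w_i^2\ge(1/\kappa'-1/\kappa(w))a_j\ge c$. So \eqref{ceil} implies $u_{n,i}^2\le T_i$ on $\bbr^3$ for large $n$, and the truncation has no effect.
\end{proof}

\subsection{Construction of critical points}

For $k\in L_i$ choose a smooth function $\chi_k$ with $0\le\chi_k\le1$, equal to $1$ on $\omega_k$ and supported within distance $r$ of $\omega_k$. These supports are pairwise disjoint. Let $X_ku$ be the pair whose $i$-th component is $\chi_ku_i$ and whose other component is $0$. Set
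\[
\Phi_k(u)=DJ^*_{\la,\beta}(u)[X_ku],\qquad\Psi_k(u)=D\Phi_k(u)[X_ku].
\]
Since the supports are disjoint, $D\Phi_k(u)[X_lu]=0$ for $l\ne k$.

Fix $\rho>0$ such that $\rho^2<4m_k$ for all $k\in I_1\cup I_2$, and such that every point of $\cM_L\setminus K$ has distance greater than $\rho$ from $K$. Define
\begin{gather*}
\cN_{\la,\beta}=\{u\in E\mid\dist_\la(u,K)\le\rho,\ \Phi_k(u)=0\text{ for all }k\in L\},\\
c^K_{\la,\beta}=\inf_{\cN_{\la,\beta}}J^*_{\la,\beta}.
\end{gather*}
The set $\cN_{\la,\beta}$ is closed and bounded, and it contains $K$. Hence $-\infty<c^K_{\la,\beta}\le m_L$. The next lemma needs no lower bound on $\beta_n$, and it is the source of the uniformity in $\beta$.

\begin{lemma}\label{l32}
Let $\la_n\to\infty$, $\beta_n\le\kappa\la_n$ and $u_n\in\cN_{\la_n,\beta_n}$, with $\limsup J^*_{\la_n,\beta_n}(u_n)\le m_L$. Then
\begin{gather*}
\dist_{\la_n}(u_n,K)\to0,\qquad\dist_{\la_n}(|u_n|,K)\to0,\qquad J^*_{\la_n,\beta_n}(u_n)\to m_L,\\
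\beta_n\int G_1G_2\to0,\qquad\Psi_k(u_n)\to-8m_k\quad(k\in L).
\end{gather*}
\end{lemma}

\begin{proof}
We drop the index $n$. Let $z$ be the limit and $\vp$ the remainder of $u$. Since $K$ is compact, $\|z-w\|_0\le\rho$ for some $w\in K$. As $\|w^k\|_0^2=4m_k>\rho^2$ for $k\in L$, we have $z^k\ne0$ for these $k$. For $k\notin L$ we have $\|z^k\|_0\le\rho$.

Write $e_i(\psi)=|\nabla\psi|^2+(\la a_i+h_i)\psi^2$. Let $\xi$ be a bounded function with $\xi\ge b$ for a constant $b\ge0$. Expanding $u_i=z_i+\vp_i$ and using $e_i(\vp_i)\ge-h_i^-\vp_i^2$, we get
\begin{equation}\label{lsc}
\int\xi e_i(u_i)\ge\int\xi e_i(z_i)+b\|\vp_i\|_{i,\la}^2+o(1).
\end{equation}
For $k\in L_i$ the constraint reads
\[
0=\Phi_k(u)=\int\chi_ke_i(u_i)+\int u_i\nabla u_i\cdot\nabla\chi_k-\mu_i\int\chi_ku_i^4-\int\chi_kP_i(u)u_i^2 .
\]
The second integral tends to $0$, because $\nabla\chi_k=0$ on $\Omega_i$. The last integral is nonpositive if $\beta\le0$, and is $o(1)$ if $\beta>0$ by Lemma~\ref{l31}$(2)$. By \eqref{lsc} we obtain $\|z^k\|_0^2\le\mu_i|z^k|_4^4$. So Lemma~\ref{l22} gives
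\begin{equation}\label{low}
\|z^k\|_0^2\ge4m_k\qquad(k\in L).
\end{equation}

Put $\xi_i=\sum_{k\in L_i}\chi_k$, so that $\xi_1+\xi_2\le1$. Subtracting $\frac14\sum_k\Phi_k(u)=0$ from the energy and using Lemma~\ref{l31}$(2)$ again, we find
\begin{align*}
J^*_{\la,\beta}(u)={}&\sum_{i=1}^2\int\Big[\Big(\frac12-\frac{\xi_i}4\Big)e_i(u_i)-\frac{\mu_i}4(1-\xi_i)u_i^4\Big]\\
&+\beta^-\int\Big(\frac12-\frac{\xi_1+\xi_2}4\Big)u_1^2u_2^2+o(1).
\end{align*}
For $k\in I_i\setminus L$, \eqref{sob} gives $\frac12\|z^k\|_0^2-\frac{\mu_i}4|z^k|_4^4\ge\frac14\|z^k\|_0^2$. Hence \eqref{lsc} with $b=\frac14$ yields
\[
4J^*_{\la,\beta}(u)\ge\|z\|_0^2+\|\vp\|_\la^2+\beta^-\int u_1^2u_2^2+o(1).
\]
We compare this with \eqref{low} and the assumed upper bound. It follows that $J^*_{\la,\beta}(u)\to m_L$, $\|\vp\|_\la\to0$ and $\beta^-\int u_1^2u_2^2\to0$. Together with Lemma~\ref{l31}$(2)$, the last fact gives $\beta\int G_1G_2\to0$. It also follows that $z^k=0$ for $k\notin L$, and that $z^k\in\pm\cM_k$ for $k\in L$.

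If $z^k$ were negative, its inner product with $w^k$ would be $\mu_i\int(w^k)^3z^k<0$. Then $\|z^k-w^k\|_0^2\ge8m_k>\rho^2$, which is false. Thus $z\in\cM_L$, and $z\in K$ by the choice of $\rho$.

Since $z_i\ge0$, we have $|u_i|\to z_i$ in $H^1$ and $\big||u_i|-z_i\big|\le|\vp_i|$. So $\||u|-z\|_\la\to0$ by Lemma~\ref{l21}$(1)$. Finally,
\[
\Psi_k(u)=\|\chi_ku_i\|_{i,\la}^2+\langle u_i,\chi_k^2u_i\rangle_{i,\la}-4\mu_i\int\chi_k^2u_i^4-\frac\beta2\int\chi_k^2\,\big((t\partial_t)^2G_i\big)\,G_j .
\]
The last term tends to $0$ by \eqref{G}. The others tend to $4m_k+4m_k-16m_k$.
\end{proof}

\begin{proposition}\label{p31}
For large $\la$ and all $\beta\le\kappa\la$, the level $c^K_{\la,\beta}$ is attained on $\cN_{\la,\beta}$ by a critical point of $J^*_{\la,\beta}$ with nonnegative components.
\end{proposition}

\begin{proof}
Fix $\ve\in(0,\rho)$ such that $\mu_i|\psi|_4^4\le\frac{c_0}2\|\psi\|_{i,\la}^2$ whenever $\|\psi\|_{i,\la}\le4\ve$. By Lemma~\ref{l32}, for large $\la$ and all $\beta\le\kappa\la$, every $u\in\cN_{\la,\beta}$ with $J^*_{\la,\beta}(u)\le m_L+1/\la$ satisfies
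\begin{equation}\label{int}
\dist_\la(u,K)\le\ve,\qquad\dist_\la(|u|,K)\le\ve,\qquad\Psi_k(u)\le-m_k\quad(k\in L).
\end{equation}
Fix such $\la$ and $\beta$. Near each of these points $u$, the set $\cN_{\la,\beta}$ is the $C^1$ manifold defined by the equations $\Phi_k=0$. Ekeland's principle gives a minimizing sequence $u_n$ and numbers $t_{n,k}$ with
\[
DJ^*_{\la,\beta}(u_n)-\sum_{k\in L}t_{n,k}D\Phi_k(u_n)\to0\quad\text{in }E^*.
\]
Applying this to $X_ku_n$ gives $t_{n,k}\Psi_k(u_n)\to0$, so $t_{n,k}\to0$. The functionals $D\Phi_k(u_n)$ are bounded, since $\la$ and $\beta$ are fixed. Hence $DJ^*_{\la,\beta}(u_n)\to0$. The same argument shows that every minimizer is a critical point.

We may assume that $\|u_n-w\|_\la\le2\ve$ for a fixed $w\in K$, and that $u_n\rightharpoonup u$. Then $\vp_n=u_n-u$ satisfies $\|\vp_n\|_\la\le4\ve$. Since $\vp_{n,i}^2\rightharpoonup0$ in $L^2$, we have $u_i\vp_{n,i}\to0$ in $L^2$. Also $\mu_iu_{n,i}^2+P_i(u_n)$ is bounded in $L^2$. Testing $DJ^*_{\la,\beta}(u_n)$ with $\vp_{n,i}$ and using Lemma~\ref{l31}$(1)$, we get
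\[
\|\vp_{n,i}\|_{i,\la}^2=\mu_i|\vp_{n,i}|_4^4+\int P_i(u_n)\vp_{n,i}^2+o(1)\le\Big(1-\frac{c_0}2\Big)\|\vp_{n,i}\|_{i,\la}^2+o(1).
\]
So $u_n\to u$, and $u$ is a minimizer. The functionals $J^*_{\la,\beta}$ and $\Phi_k$ take the same values at $u$ and $|u|$. By \eqref{int}, $|u|$ is a minimizer as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
$(1)$ Let $u^K_{\la,\beta}$ be a minimizer given by Proposition~\ref{p31}. Take any $\la_n\to\infty$ and $\beta_n\le\kappa\la_n$. By Lemmas~\ref{l32} and \ref{l31}$(1)$, a subsequence of $u^K_{\la_n,\beta_n}$ satisfies the hypotheses of Lemma~\ref{l23} with some $w\in K$. So the last assertion of Lemma~\ref{l31} applies to it.

As the sequence was arbitrary, there is $\Lambda_1$ such that, for $\la\ge\Lambda_1$ and $\beta\le\kappa\la$, the pair $u^K_{\la,\beta}$ solves $(\cP_{\la,\beta})$, is unaffected by the truncation, and has energy $c^K_{\la,\beta}$. Its components are continuous and nonnegative, and they are nonzero by the choice of $\rho$. They are positive by the strong maximum principle. The three limits follow from Lemma~\ref{l32}.

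$(2)$ Suppose that $\beta_n\ge b\la_n$ along a subsequence, with $b>0$. For $\psi\in C_c^\infty(\bbr^3)$ we test the $i$-th equation with $\psi^2/u_{n,i}$. Picone's inequality $\nabla u_{n,i}\cdot\nabla(\psi^2/u_{n,i})\le|\nabla\psi|^2$ gives
\[
b\la_n\int u_{n,j}^2\psi^2\le\int|\nabla\psi|^2+(\la_na_i+h_i)\psi^2 .
\]
Dividing by $\la_n$ and passing to the limit, we get $b\int w_j^2\psi^2\le\int a_i\psi^2$. Hence $bw_j^2\le a_i$ everywhere for $i=1,2$, that is, $b\le\kappa(w)$.
\end{proof}

\section{Ground state solutions}

Fix $0<\kappa<\min_{w\in\cM_*}\kappa(w)$. For large $\la$ and $\beta\le\kappa\la$, put
\[
c_{\la,\beta}=\min\{c^{\cM_L}_{\la,\beta}\mid L\text{ minimal}\}.
\]
By Section 3, this is the energy of a positive solution, $c_{\la,\beta}\le m_*$, and $c_{\la,\beta}\to m_*$ uniformly in $\beta$ as $\la\to\infty$.

\subsection{Solutions of low energy}

\begin{lemma}\label{l41}
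We have $S_\la\to\infty$ and $\limsup_{\la\to\infty}S_\la/\sqrt\la\le\sigma_0$. Let $\la_n\to\infty$, and let $u_n$ have limit $z$ and remainder $\vp_n$. Then, uniformly in $\psi\in E_i$,
\begin{align}
S_{\la_n}\int z_j^2\psi^2&\le o(1)\|\psi\|_{i,\la_n}^2,\label{s1}\\
S_{\la_n}\int u_{n,j}^2\psi^2&\le\big(\|\vp_{n,j}\|_{j,\la_n}^2+o(1)\big)\|\psi\|_{i,\la_n}^2,\label{s2}\\
S_{\la_n}\int u_{n,1}^2u_{n,2}^2&\le\|\vp_{n,1}\|_{1,\la_n}^2\|\vp_{n,2}\|_{2,\la_n}^2+o(1).\label{s3}
\end{align}
\end{lemma}

\begin{proof}
For any sequence as in Lemma~\ref{l21}$(2)$, $\int u_{n,1}^2u_{n,2}^2\to\int z_1^2z_2^2=0$. Hence $S_\la\to\infty$. The test functions $\psi_i(\sqrt\la(\cdot-x))$ with $\psi_i\in C_c^\infty$ give $\limsup S_\la/\sqrt\la\le\sigma(x)$ for each $x$.

Since $a_i\ge c$ on $\Omega_j$, we have $\|\psi\|_{L^2(\Omega_j)}\le C\la^{-1/2}\|\psi\|_{i,\la}$. For $t>0$, H\"older's inequality gives
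\[
\int z_j^2\psi^2\le t^2\|\psi\|_{L^2(\Omega_j)}^2+|z_j1_{\{|z_j|>t\}}|_6^2\,\|\psi\|_{L^2(\Omega_j)}|\psi|_6 .
\]
Multiply by $S_\la\le C\sqrt\la$, and let first $\la\to\infty$ and then $t\to\infty$. This proves \eqref{s1}. The other two inequalities follow from \eqref{s1}, the definition of $S_\la$, and the triangle inequality in $L^2$, applied to
\[
u_{n,j}\psi=\vp_{n,j}\psi+z_j\psi,\qquad u_{n,1}u_{n,2}=\vp_{n,1}\vp_{n,2}+z_1u_{n,2}+z_2\vp_{n,1}.
\]
\end{proof}

The supremum of $S_\la\int v_1^2v_2^2$ over $\|v\|_\la=1$ is $\frac14$. We call a sequence $v_n$ \emph{extremal} if $\la_n\to\infty$, $\|v_n\|_{\la_n}=1$ and $S_{\la_n}\int v_{n,1}^2v_{n,2}^2\to\frac14$. By \eqref{s3} and Lemma~\ref{l21}$(2)$,
\begin{equation}\label{ext}
\text{an extremal sequence has limit }0,\text{ and }\|v_{n,i}\|_{i,\la_n}^2\to\tfrac12 .
\end{equation}

\begin{lemma}\label{l42}
Let $\la_n\to\infty$ and $\beta_n^+/\beta_{\la_n}\to\vartheta\in[0,\infty)$. Let $u_n$ be non-trivial solutions of $(\cP_{\la_n,\beta_n})$ with energies $J_n\le m_*$. Along a subsequence, $u_n$ has a limit $z$ and one of the following holds.
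\begin{enumerate}
\item[$(A)$] After changing the signs of the components if necessary, $z\in\cM_*$ and $\|u_n-z\|_{\la_n}\to0$. Moreover $J_n\to m_*$, and $J_n\ge c_{\la_n,\beta_n}$ for large $n$.
\item[$(B)$] $\vartheta>0$ and $\liminf J_n\ge\frac14\|z\|_0^2+m_*/\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$. We have $\|u\|_\la^2=4J\le4m_*$ and
\begin{equation}\label{neh}
\|u_i\|_{i,\la}^2=\mu_i|u_i|_4^4+\beta\int u_1^2u_2^2 .
\end{equation}
Let $z$ be the limit and $\vp$ the remainder. Note that $\beta^+/S_\la\to\vartheta/(2m_*)$. In particular, $\beta\le\kappa\la$ for large $n$.

Suppose first that $\beta>0$ for all $n$. We may assume $\beta\int u_1^2u_2^2\to\gamma\in[0,\infty)$. By \eqref{s1},
\[
\Big|\beta\int u_j^2u_iz_i\Big|\le\Big(\beta\int u_1^2u_2^2\Big)^{1/2}\Big(\beta\int z_i^2u_j^2\Big)^{1/2}\to0 .
\]
Testing the $i$-th equation with $z_i$ therefore gives $\|z_i\|_0^2=\mu_i|z_i|_4^4$. By \eqref{neh}, $\|\vp_i\|_{i,\la}^2\to\gamma$ for $i=1,2$. Then \eqref{s3} gives $\gamma\le\vartheta\gamma^2/(2m_*)$. If $\gamma>0$, this forces $\vartheta>0$ and $\gamma\ge2m_*/\vartheta$. Since $J\to\frac14\|z\|_0^2+\frac\gamma2$, we obtain $(B)$.

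There remain the case $\gamma=0$ and the case that $\beta\le0$ for all $n$. In both,
\begin{equation}\label{small}
\beta^+\int u_j^2\psi^2\le o(1)\|\psi\|_{i,\la}^2\qquad\text{uniformly in }\psi\in E_i;
\end{equation}
in the first case this is \eqref{s2}. So \eqref{neh} gives
\[
(1-o(1))\|u_i\|_{i,\la}^2\le\mu_i|u_i|_4^4\le C\|u_i\|_{i,\la}^4 .
\]
As $u_i\ne0$, it follows that $|u_i|_4\ge c$, and hence $0<\|z_i\|_0^2\le\mu_i|z_i|_4^4$. By Lemma~\ref{l22}$(2)$ and $\|u\|_\la^2\le4m_*$, we get $\|\vp\|_\la\to0$ and $J\to m_*$. Up to signs, we also get $z\in\cM_L$ with $L$ minimal.

By \eqref{small}, Lemma~\ref{l23} applies with $P_i=\beta u_j^2$. By Lemma~\ref{l31} with $K=\cM_L$, for large $n$ the pair $u$ is a critical point of $J^*_{\la,\beta}$ with value $J$. Hence $u\in\cN_{\la,\beta}$ and $J\ge c^{\cM_L}_{\la,\beta}$. This is $(A)$.
\end{proof}

\subsection{Construction of spikes}

Put $Q(v)=\mu_1|v_1|_4^4+\mu_2|v_2|_4^4$ and $F(v)=Q(v)+2\beta\int v_1^2v_2^2$. Every nonzero solution $u$ satisfies $\|u\|_\la^2=F(u)$, and therefore
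\begin{equation}\label{JF}
J_{\la,\beta}(u)=\frac1{4F(u/\|u\|_\la)} .
\end{equation}
For $\beta$ close to $\beta_\la$, a solution with one zero component has lower energy than the solutions we seek. So we look for a local maximum of $F$ on the unit sphere.

Let $\beta\ge\beta_\la/2$, so that $q:=\beta/S_\la\ge q_0:=1/(4m_*)$. Choose $C_1$ with $Q(z)\le C_1\|z\|_0^4$ on $H$. Fix $\ve_0\in(0,q_0/2)$ with $\sqrt{C_1\ve_0}\le q_0/4$. Call $v$ \emph{admissible} if $\|v\|_\la=1$ and $Q(v)\le\ve_0$, and set
\[
f_{\la,\beta}=\sup\{F(v)\mid v\text{ admissible}\},\qquad b_{\la,\beta}=\frac1{4f_{\la,\beta}} .
\]

\begin{proposition}\label{p41}
Assume $(D_6)$. For large $\la$ and all $\beta\ge\beta_\la/2$, there is a positive solution with energy $b_{\la,\beta}$. Moreover, uniformly in $\beta\ge\beta_\la/2$ as $\la\to\infty$,
\[
(1-o(1))\frac{m_*\beta_\la}\beta\le b_{\la,\beta}\le\frac{m_*\beta_\la}\beta .
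\]
\end{proposition}

\begin{proof}
We write $f=f_{\la,\beta}$, and note that $m_*\beta_\la/\beta=1/(2q)$.

{\bf Step 1.} We estimate $f$ and show that the constraint on $Q$ is inactive.

By \eqref{ext}, for large $\la$ every unit vector $v$ with $S_\la\int v_1^2v_2^2\ge\frac14-\frac1\la$ is admissible. Hence $f\ge q/2$.

Now let $\la_n\to\infty$ and $\beta_n\ge\beta_{\la_n}/2$, and let $v_n$ be admissible with limit $z$. Put $t=\|z\|_0^2\in[0,1]$. Then $Q(z)\le\min\{\ve_0,C_1t^2\}\le q_0t/4$. By \eqref{s3},
\[
\limsup\frac{F(v_n)}{q_n}\le\frac t4+\frac{(1-t)^2}2\le\frac12-\frac t4 .
\]
So $f/q\to\frac12$ uniformly in $\beta$, which gives the bounds on $b_{\la,\beta}$. The same inequality shows that, for large $\la$ and all $\beta\ge\beta_\la/2$, every admissible $v$ with $F(v)/q\ge\frac12-\frac1\la$ satisfies $Q(v)\le\ve_0/2$.

{\bf Step 2.} We show that $f$ is attained.

By $(D_6)$ there is $s\in(0,1)$ with $\sigma_1:=\sqrt s\,\cS(a_1^\infty,a_2^\infty)>\sigma_0$. For large $\la$ we have $\la a_i+h_i\ge s\la a_i^\infty$ outside $\cD_i$. Fix such a $\la$, and fix $\beta$.

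By Step 1 and Ekeland's principle, there is a maximizing sequence $v_n\rightharpoonup v$ with $DF(v_n)-4f\langle v_n,\cdot\rangle_\la\to0$. Then $DF(v)=4f\langle v,\cdot\rangle_\la$, so $F(v)=f\|v\|_\la^2$. Put $\vp_n=v_n-v$. For $i,l\in\{1,2\}$ we have $v_i\vp_{n,l}\to0$ and $\vp_{n,i}\vp_{n,l}\rightharpoonup0$ in $L^2$. Hence $F(v_n)=F(v)+F(\vp_n)+o(1)$, and so
\begin{equation}\label{bl}
F(\vp_n)=f\|\vp_n\|_\la^2+o(1).
\end{equation}
Since $|\cD_i|<\infty$, we have $\int_{\cD_i}\vp_{n,i}^2\to0$. As $\la a_i+h_i\ge-A$, it follows that
\[
Y_{n,i}:=\int|\nabla\vp_{n,i}|^2+s\la a_i^\infty\vp_{n,i}^2\le\|\vp_{n,i}\|_{i,\la}^2+o(1).
\]
The Gagliardo--Nirenberg inequality gives $|\vp_{n,i}|_4^4\le C\la^{-1/2}Y_{n,i}^2$. The definition of $\cS$ gives $\sigma_1\sqrt\la\int\vp_{n,1}^2\vp_{n,2}^2\le Y_{n,1}Y_{n,2}$. Therefore
\[
F(\vp_n)\le\frac q2\Big(\frac C{q_0\sqrt\la}+\frac{S_\la}{\sigma_1\sqrt\la}\Big)\|\vp_n\|_\la^4+o(1).
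\]
By Lemma~\ref{l41}, the bracket is less than $1$ for large $\la$, and it does not depend on $\beta$. Since $f\ge q/2$ and $\limsup\|\vp_n\|_\la\le1$, \eqref{bl} forces $\vp_n\to0$. So $v$ is a maximizer.

{\bf Step 3.} We obtain the solution.

The pair $|v|$ is also a maximizer, and $Q(|v|)\le\ve_0/2$. So it is a critical point of $F$ on the unit sphere, and $f^{-1/2}|v|$ is a solution with energy $1/(4f)$. Both components are nonzero, because $F(v)\ge q_0/2>Q(v)$. They are positive by the strong maximum principle.
\end{proof}

The last lemma locates the spike.

\begin{lemma}\label{l43}
Assume $(D_6)$ and that $\cD_1,\cD_2$ are bounded. Then $S_\la/\sqrt\la\to\sigma_0>0$. For every extremal sequence $v_n$ there is $x_0\in\bbr^3$ with $\sigma(x_0)=\sigma_0$ such that, along a subsequence,
\[
\nu_{n,i}:=2\big(|\nabla v_{n,i}|^2+\la_na_iv_{n,i}^2\big)dx\rightharpoonup\delta_{x_0}\qquad(i=1,2).
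\]
\end{lemma}

\begin{proof}
Give $X=\bbr^3\cup\{\infty\}$ the spherical metric. Put $a_i(\infty)=a_i^\infty$ and $\sigma(\infty)=\cS(a_1^\infty,a_2^\infty)>\sigma_0$. Let $\ve\in(0,1)$. Every $x\in X$ has an open neighbourhood $O_x$ of diameter less than $\ve$ on which $a_i\ge(1-\ve)a_i(x)$ for $i=1,2$. On $O_x$ we have $\sigma\ge\sqrt{1-\ve}\,\sigma(x)$. Thus $\sigma$ is lower semicontinuous on $X$. It is positive because $a_1+a_2>0$, so $\sigma_0>0$.

By \eqref{ext} and Lemma~\ref{l21}, $v_n\to0$ in $L^2$ and $\nu_{n,i}(X)\le1+o(1)$. We may assume that $\nu_{n,i}\rightharpoonup\nu_i$ on $X$, with $\nu_i(X)\le1$.

Using a Lebesgue number of the cover $\{O_x\}$, choose finitely many smooth functions $\zeta_k$, constant near $\infty$, with $\sum\zeta_k^2=1$ and the following property. Whenever the supports of $\zeta_k$ and $\zeta_l$ meet, both lie in one set $O_{x_{kl}}$. For such $k,l$, the definition of $\cS$ and $|v_{n,i}|_2\to0$ give
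\begin{align*}
&4\sqrt{(1-\ve)\la_n}\;\sigma(x_{kl})\int(\zeta_kv_{n,1})^2(\zeta_lv_{n,2})^2\\
&\qquad\le\Big(\int_X\zeta_k^2\,d\nu_1\Big)\Big(\int_X\zeta_l^2\,d\nu_2\Big)+o(1).
\end{align*}
Let $\Theta_\ve(y,y')$ be the supremum of $1/\sigma(x)$ over all $x$ at distance less than $\ve$ from both $y$ and $y'$, with $\sup\emptyset=0$. Divide the last inequality by $\sigma(x_{kl})$ and sum over $k,l$. Since $v_n$ is extremal,
\[
\sqrt{1-\ve}\,\limsup\frac{\sqrt{\la_n}}{S_{\la_n}}\le\iint_{X\times X}\Theta_\ve\,d\nu_1\,d\nu_2 .
\]
We have $\Theta_\ve\le1/\sigma_0$. As $\ve\to0$, $\Theta_\ve(y,y')$ tends to $1/\sigma(y)$ if $y=y'$, and to $0$ otherwise. With Lemma~\ref{l41} we obtain
\[
\frac1{\sigma_0}\le\liminf\frac{\sqrt{\la_n}}{S_{\la_n}}\le\limsup\frac{\sqrt{\la_n}}{S_{\la_n}}\le\sum_{y\in X}\frac{\nu_1(\{y\})\nu_2(\{y\})}{\sigma(y)}\le\frac1{\sigma_0}.
\]
Equality forces $\nu_1=\nu_2=\delta_{x_0}$ with $\sigma(x_0)=\sigma_0$, so $x_0\ne\infty$. Extremal sequences exist along every sequence $\la_n\to\infty$, and hence $S_\la/\sqrt\la\to\sigma_0$.
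\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Lemma~\ref{l41}, $\beta_\la\to\infty$, and $2\beta_\la\le\kappa\la$ for large $\la$.

$(1)$ Let $\la_n\to\infty$ and $\beta_n\le\theta\beta_{\la_n}$. Then $\vartheta<1$ in Lemma~\ref{l42}, so $(B)$ is impossible. Hence every sequence of non-trivial solutions with energies at most $m_*$ has a subsequence satisfying $(A)$. It follows that, for large $\la$ and all $\beta\le\theta\beta_\la$, no non-trivial solution has energy below $c_{\la,\beta}$. So $m_{\la,\beta}=c_{\la,\beta}$, and this level is attained by some $u^{\cM_L}_{\la,\beta}$ with $L$ minimal. The convergence statements also follow from $(A)$.

$(2)$ By $(1)$, we need only consider $\beta\ge\beta_\la/2$. Put
\[
\overline m_{\la,\beta}=\frac{m_*}{\max\{1,\beta/\beta_\la\}},\qquad
\ell_{\la,\beta}=\begin{cases}\min\{b_{\la,\beta},c_{\la,\beta}\},&\beta\le2\beta_\la,\\ b_{\la,\beta},&\beta>2\beta_\la.\end{cases}
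\]
For large $\la$, the number $\ell_{\la,\beta}$ is the energy of a positive solution, and $\ell_{\la,\beta}\le\overline m_{\la,\beta}$. Also $\ell_{\la,\beta}/\overline m_{\la,\beta}\to1$ uniformly in $\beta$. We show that $m_{\la,\beta}=\ell_{\la,\beta}$.

Let $\la_n\to\infty$ and $\beta_n\ge\beta_{\la_n}/2$, with $\beta_n/\beta_{\la_n}\to\vartheta\in[\frac12,\infty]$. Let $u_n$ be non-trivial solutions with energies $J_n\le\overline m_{\la_n,\beta_n}$, and put $v_n=u_n/\|u_n\|_{\la_n}$. We claim that, along a subsequence,
\begin{equation}\label{alt}
\text{either }\vartheta\le1\text{ and }(A)\text{ holds, or }v_n\text{ is extremal.}
\end{equation}
By \eqref{JF}, $F(v_n)\ge q_n/2$. So $v_n$ is extremal as soon as $Q(v_n)/q_n\to0$. This is the case if $\vartheta=\infty$, since $Q(v_n)$ is bounded. If $\vartheta<\infty$, then Lemma~\ref{l42} applies and $\limsup J_n\le m_*/\vartheta$. In case $(A)$ this gives $\vartheta\le1$. In case $(B)$ it gives $z=0$ and $\|u_n\|_{\la_n}^2\to4m_*/\vartheta>0$, so $Q(v_n)\to0$. This proves \eqref{alt}.

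In the first case of \eqref{alt}, $J_n\ge c_{\la_n,\beta_n}\ge\ell_{\la_n,\beta_n}$ for large $n$. In the second, $v_n$ is admissible for large $n$ by \eqref{ext}, and \eqref{JF} gives $J_n\ge b_{\la_n,\beta_n}\ge\ell_{\la_n,\beta_n}$. Thus $m_{\la,\beta}=\ell_{\la,\beta}$ for large $\la$ and all $\beta\ge\beta_\la/2$. This proves the existence of a positive ground state and the formula for its energy.

Finally, let $u_n$ be ground states with $\beta_n\ge\theta\beta_{\la_n}$ and $\theta>1$. Then $v_n$ is extremal by \eqref{alt}. Since $\|u_n\|_{\la_n}^2\le4m_*$, \eqref{ext} gives $u_n\to0$ in $L^p$ for $2\le p<6$.

$(3)$ Apply Lemma~\ref{l43} and \eqref{ext} to this extremal sequence.
\end{proof}

\section{The phenomenon of phase separation}

We use the following special case of results of Soave, Tavares, Terracini and Zilio \cite[Theorems 1.2, 1.5, 1.7 and 1.8]{STTZ}.

\begin{proposition}[\cite{STTZ}]\label{p51}
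Let $B\subset\bbr^3$ be a ball, $V_i\in C(\overline B)$ and $\beta_n\to-\infty$. Let $u_n$ be positive solutions, bounded in $L^\infty(B)$, of
\[
-\Delta u_i+V_iu_i=\mu_iu_i^3+\beta_nu_j^2u_i\quad\text{in }B,\qquad i=1,2 .
\]
Along a subsequence, $u_n\to U$ in $H^1_{loc}(B)\cap C^{0,\alpha}_{loc}(B)$ for all $\alpha\in(0,1)$, and $\beta_nu_{n,1}^2u_{n,2}^2\to0$ in $L^1_{loc}(B)$. The limit is locally Lipschitz, $U_1U_2=0$, and $-\Delta U_i+V_iU_i=\mu_iU_i^3$ in $\{U_i>0\}$. If $U\ne(0,0)$, then $\{U_1=U_2=0\}$ has Hausdorff dimension at most $2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t3}]
We proceed in three steps.

{\bf Step 1.} We prove convergence in the whole space.

Since $\beta_n<0$, inequality \eqref{mean} with $s=1$ gives
\begin{equation}\label{sup}
u_{n,i}(x)\le C\big(\|u_{n,i}\|_{L^2(B_1(x))}+\|u_{n,i}\|_{L^6(B_1(x))}^3\big)\le C .
\end{equation}
So Proposition~\ref{p51} applies on every ball, and a diagonal argument gives a limit $U\in E$.

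Let $B_R$ contain all the wells. Choose $\eta$ with $0\le\eta\le1$, $\eta=0$ on $B_R$, $\eta=1$ outside $B_{2R}$, and $|\nabla\eta|\le2/R$. Since $\eta w_i=0$ for $w\in K$, identity \eqref{ims} gives
\[
\|\eta u_{n,i}\|_{i,\la}^2+|\beta_n|\int\eta^2u_{n,1}^2u_{n,2}^2\le\frac C{R^2}+C\dist_\la(u_n,K)^2\,\|\eta u_{n,i}\|_{i,\la}^2 .
\]
By Theorem~\ref{t1}, the last term can be absorbed for $\la\ge\Lambda_4$, with $\Lambda_4$ independent of $\beta_n$. The left side is then at most $C/R^2$ for all $n$. Together with the local convergence, this proves $(1)$.

The last assertion of the theorem now follows from Theorem~\ref{t1}, and $U_i\ne0$ because $\dist_\la(U,K)\le\rho$. Proposition~\ref{p51} gives $(2)$ and the bound on the dimension.

{\bf Step 2.} We prove that $\{U_i>0\}=\bbr^3\setminus\overline{\{U_j>0\}}$.

By Step 1, $U\in\cN_{\la,0}$ and $J_{\la,0}(U)=\lim c^K_{\la,\beta_n}\le m_L$. So $U$ satisfies \eqref{int} with $\beta=0$. Any $V\in\cN_{\la,0}$ with $V_1V_2=0$ lies in $\cN_{\la,\beta_n}$, and its energy does not depend on $\beta_n$. Hence $J_{\la,0}(V)\ge J_{\la,0}(U)$ for all such $V$.

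Let $U_2=0$ on a ball $B$, and let $\zeta\in C_c^\infty(B)$. For $t\in\bbr$ and $s\in\bbr^L$, let $V(t,s)$ be obtained from $(U_1+t\zeta,U_2)$ by multiplying the $i$-th component by $1+\sum_{k\in L_i}s_k\chi_k$. The product of its components is zero. By \eqref{int} and the implicit function theorem, there is a $C^1$ curve $s(t)$ with $s(0)=0$ and $V(t,s(t))\in\cN_{\la,0}$ for small $|t|$. The energy along this curve is minimal at $t=0$, so
\[
0=DJ_{\la,0}(U)[(\zeta,0)]+\sum_{k\in L}s_k'(0)\Phi_k(U)=DJ_{\la,0}(U)[(\zeta,0)].
\]
Thus $U_1$ solves its scalar equation in all of $B$. It does not vanish identically there, by the bound on the dimension. So $U_1>0$ in $B$ by the strong maximum principle. This gives $\bbr^3\setminus\overline{\{U_2>0\}}\subset\{U_1>0\}$. The reverse inclusion follows from $U_1U_2=0$ and continuity. The same argument applies with the indices exchanged.

{\bf Step 3.} We count the components.

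Passing to the limit in \eqref{sup}, we see that $U_i\to0$ at infinity. Let $O$ be a component of $\{U_i>0\}$. For $t>0$, the function $(U_i-t)^+1_O$ is Lipschitz with compact support in $O$. Testing the equation with it and letting $t\to0$, we find $U_i1_O\in E_i$ and
\[
\|U_i1_O\|_{i,\la}^2=\mu_i|U_i1_O|_4^4 .
\]
Hence $|U_i1_O|_4\ge c$ and $\|U_i1_O\|_{i,\la}\le C$.

Suppose that along a sequence $\la\to\infty$ there are limits $U$ for which $\{U_i>0\}$ has at least $|L_i|+1$ components. We may assume that $U\to w\in K$. By Lemma~\ref{l21}, we may also assume that $|L_i|+1$ of the functions $U_i1_O$ converge in $L^4$. Their limits $y_0,\dots,y_{|L_i|}\in H_0^1(\Omega_i)$ are nonzero and satisfy
\[
y_p(w_i-y_p)=0,\qquad y_py_{p'}=0\quad(p\ne p').
\]
In particular, $y_p=0$ outside $\Omega_i^L$. In a well $\omega_k$ with $k\in L_i$, the function $w_i$ is positive and $C^1$. So $y_p/w_i$ lies in $H^1_{loc}(\omega_k)$ and takes only the values $0$ and $1$, and is therefore constant. Thus each $y_p$ occupies at least one whole selected well, and no two of them share a well. This is impossible, since there are only $|L_i|$ such wells. Enlarging $\Lambda_4$ completes the proof.
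\end{proof}

\end{document}
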